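# A SHARP INTEGRABILITY THRESHOLD FOR DOUBLE STOCHASTIC INTEGRALS AND APPLICATIONS TO GAMMA CONSTRAINTS

Claude

*Autonomous unpublished manuscript*

We consider double stochastic integrals whose inner integral contains a drift $\alpha$, and find the best almost sure linear lower bound that can be achieved subject to $\mathrm E\exp(\lambda\int|\alpha|^2dt)<\infty$. This locates the point at which gamma constraints begin to affect super-replication. When the trading rate satisfies this condition, the super-replication price in the multidimensional Black–Scholes model solves an explicit fully nonlinear equation. As $\lambda$ goes from $0$ to $\infty$, it passes from the Black–Scholes price to the solution of the classical gamma-constrained equation. If tails of any heavier order are allowed, the constraint has no effect. We also prove a duality formula for path-dependent claims.

**1. Introduction.** A gamma constraint restricts the process $\gamma$ in a hedging strategy $dY=\alpha\,dt+\gamma\,dS$. Two known results describe its effect, and they point in opposite directions. If the trading rate $\alpha$ is bounded, the super-replication price solves a fully nonlinear equation and in general exceeds the Black–Scholes price $v^{\mathrm{BS}}$. This was shown by Soner and Touzi [18] and by Cheridito, Soner and Touzi [8, 9] through the small time behavior of double stochastic integrals. If $\alpha$ is unrestricted, an approximation theorem of Bank and Baum [1] shows that the constraint costs nothing.

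This contrast is discussed in Section 4.4 of [8]. It reappears in liquidity models, where [7] finds a premium and [6] does not. The second order target problems and backward equations of [10, 19] also depend on the class of controls, which was one reason for their reformulation under a family of singular measures in [20]. To our knowledge, it has not been known where the transition between the two regimes takes place, or what the price is there.

In this paper we answer both questions. Take one asset with $dS=\Sigma S\,dW$, the constraint $\Sigma^2S^2\gamma\in K=[\Gamma_*,\Gamma^*]\ni0$, and the Novikov-type condition

$$\mathrm E\exp\Big(\lambda\int_0^T|\Sigma S\alpha|^2\,dt\Big)<\infty. \tag{1.1}$$

Let $\Pi$ be the projection onto $K$. We prove that the super-replication price $v_\lambda$ is the unique viscosity solution of

$$-v_t-\frac12A-\frac12\,\frac{(A-\Pi A)^2}{k-(A-\Pi A)}=0,\qquad A=\Sigma^2s^2v_{ss},\quad k=\frac1{\sqrt{2\lambda}}, \tag{1.2}$$

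where the fraction is $+\infty$ if $A-\Pi A\ge k$. The two known regimes are the limits $\lambda\to0$ and $\lambda\to\infty$, and for every $\lambda>0$ there is a strict premium unless the Black–Scholes hedge satisfies the constraint.

The Gaussian order of the tails in (1.1) is critical. Suppose instead that $\mathrm E\exp(\|\Sigma S\alpha\|_{L^p}^q)<\infty$, with $1\le p\le2$. Then the price is $v^{\mathrm{BS}}$ for $q<2$, while for $q>2$ the full classical premium is due. Even finiteness of all moments of $\sup_t|\Sigma S\alpha|$ leaves the constraint without effect. These results hold for any number of assets, and for constraints and costs on $\gamma$ that need not be convex.

Section 2 fixes the notation. Section 3 contains the sharp bound for double stochastic integrals on which the pricing equation rests. In Section 4 we derive that equation, treat path-dependent claims and discuss related work.

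**2. Problem formulation and notation.** Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathcal F,\mathbb F,P)$ satisfying the usual conditions. All processes are progressively measurable. We write $\mathcal M^d$ for the $d\times d$-matrices, $\mathcal S^d$ for the symmetric ones, $I$ for the identity, and $|\cdot|$ for the Euclidean and Hilbert–Schmidt norms. For a càdlàg process $J$, $\|J\|_t$ is $|J(0)|$ plus the total variation of $J$ on $[0,t]$. Throughout,

$$\lambda\in(0,\infty),\qquad k:=(2\lambda)^{-1/2}.$$

Given processes $m$, $b$, $\alpha$, $J$ with values in $\mathcal M^d$, $\mathcal S^d$, $\mathbb R^d$, $\mathbb R^d$, we set $M(t):=\int_0^tm\,dW$ and

$$\eta(t):=J(t)+\int_0^t\alpha\,du+\int_0^tb\,dM,\qquad V(t):=\int_0^t\eta^\top dM,\qquad \beta:=-m^\top b\,m. \tag{2.1}$$

In the applications, $\eta$ is the deviation from a reference hedge and $\beta$ is the shortfall in gamma.

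Let $\bar\tau$ be a bounded stopping time. Our condition on the drift on $[0,\bar\tau]$ is

$$\mathrm E\exp\Big(\lambda\int_0^{\bar\tau}|m^\top\alpha|^2\,dt\Big)<\infty, \tag{2.2}$$

which is Novikov's condition for $m^\top\alpha/k$. We call $J$ *tame* on $[0,\bar\tau]$ if $\mathrm E\exp(\|J\|_{\bar\tau}^q)<\infty$ for some $q>2$. We call a process $\Theta$ *regular* on $[0,\bar\tau]$ if

$$\Theta=\Theta^0+\sum_{i=1}^d\int_0^\cdot\Theta^i\,dW_i,$$

where $\Theta^0$ is càdlàg and $\Theta$, $\Theta^1,\dots,\Theta^d$ and $\|\Theta^0\|$ are bounded on $[0,\bar\tau]$. Sums of tame processes are tame, and sums and products of regular processes are regular.

In the simplest case, $d=m=1$, $J=\alpha=0$ and $\beta$ is constant, so that $V(t)=\beta(t-W^2(t))/2$. If $\beta\le0$, then $V(t)\ge-|\beta|t/2$, and the constant is optimal. If $\beta>0$, the law of the iterated logarithm rules out any linear lower bound. We ask how far a drift satisfying (2.2) can improve on this.

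For $\beta\in\mathcal S^d$ and $\sigma\in\mathcal M^d$, define

$$\ell_k(\beta,\sigma):=\tfrac12\operatorname{Tr}[\beta(\sigma\sigma^\top-I)]-\tfrac k2|\sigma-I|^2 .$$

Completing the square in $\sigma-I$ gives

$$h_k(\beta):=\sup_{\sigma\in\mathcal M^d}\ell_k(\beta,\sigma)=\begin{cases}\frac12\operatorname{Tr}[\beta^2(kI-\beta)^{-1}],&\beta<kI,\\ +\infty,&\text{otherwise.}\end{cases} \tag{2.3}$$

The function $h_k:\mathcal S^d\to[0,\infty]$ is convex and continuous, vanishes only at $0$, and tends to $\infty$ as $|\beta|\to\infty$. The map $\beta\mapsto\frac12\operatorname{Tr}[\beta]+h_k(\beta)$ is nondecreasing. As $k\searrow0$, $h_k$ increases to the function $h_0$ that equals $-\frac12\operatorname{Tr}[\beta]$ for $\beta\le0$ and $+\infty$ otherwise.

**3. Path behavior of double stochastic integrals with a drift.** The main result of this section is Theorem 3.1. Part (a) constructs a drift that achieves the rate $h_k(\beta)$, and part (b) shows that no drift does better.

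THEOREM 3.1. *(a) Let $m_0\in\mathcal M^d$ be invertible, $\beta_0\in\mathcal S^d$ with $\beta_0<kI$, and $\varepsilon>0$. There exists $r>0$ with the following property. Assume that $J=0$ and $|m-m_0|+|\beta-\beta_0|\le r$ on $[0,\bar\tau]$, for a stopping time $\bar\tau\le T$. Then for all $x,R>0$ there exist a drift $\alpha$ and a stopping time $\rho\le\bar\tau$ such that*

$$V(t)\ge-x-(h_k(\beta_0)+\varepsilon)\,t\quad\text{for all }t\le\rho,\qquad V(\rho)\ge R\quad\text{on }\{\rho<\bar\tau\}. \tag{3.1}$$

*Moreover, $|\eta|\le C$ on $[0,\rho]$, and for all $q\in(0,1)$,*

$$\mathrm E\Big[\exp\Big(\lambda\int_0^\rho|m^\top\alpha|^2dt\Big)\Big|\mathcal F(0)\Big]\le C,\qquad \mathrm E\Big[\exp\Big(\sup_{t\le\rho}|m^\top\alpha|^q\Big)\Big|\mathcal F(0)\Big]\le C_q. \tag{3.2}$$

*The constants depend only on $\lambda,m_0,\beta_0,\varepsilon,x,R,T$ and $q$.*

*(b) Let $\tau$ be a bounded stopping time, $r\in(0,1]$, and*

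$$\bar\tau:=\inf\{t\ge\tau:\ t-\tau+|M(t)-M(\tau)|\ge r\}.$$

*Assume that on $[0,\bar\tau]$ the processes $m$, $m^{-1}$ and $b$ are regular, $J$ is tame and (2.2) holds. Then for every bounded $\mathcal M^d$-valued process $\sigma$ and every $\varepsilon>0$,*

$$P\Big[\inf_{\tau\le t\le\bar\tau}\Big\{V(t)+\int_0^t\ell_k(\beta,\sigma)\,du\Big\}<\varepsilon\Big]>0 .$$

For part (b) we need the following change of measure. It keeps $M$ close to a martingale with volatility $m\sigma$.

LEMMA 3.2. *Let $\rho$ be a bounded stopping time such that on $[0,\rho]$ the processes $m$, $m^{-1}$ and $b$ are regular, $J$ is tame and (2.2) holds. Let $\sigma=I+\nu$ be bounded and $n\ge1$. Suppose that on $[0,\rho]$ the process $\Delta$ satisfies $|\Delta|\le1$ and*

$$d\Delta=-n\Delta\,dt+m\nu\,dB,\qquad\Delta(0)=0, \tag{3.3}$$

*where $B:=W-\int_0^\cdot\theta\,dt$ and $\theta:=n\,m^{-1}\Delta\,\mathbf 1_{[0,\rho]}$. Let $Q$ be the Girsanov measure under which $B$ is a Brownian motion. Then $N:=M+\Delta$ satisfies $dN=m\sigma\,dB$ on $[0,\rho]$, and*

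$$\mathrm E^Q\Big[\sup_{t\le\rho}|\Delta(t)|^j\Big]\le C_j\,n^{1-j/2},\qquad j\ge2. \tag{3.4}$$

*Furthermore, for every event $A$ on which $|\Delta(\rho)|\le e^{-\sqrt n}$,*

$$\mathrm E^Q\Big[\mathbf 1_A\Big(V(\rho)+\int_0^\rho\ell_k(\beta,\sigma)\,dt\Big)\Big]\le\varepsilon_n+Cn^2\,Q[A^c]^{1/2}. \tag{3.5}$$

*The constants and the sequence $\varepsilon_n\to0$ depend only on the bounds in the assumptions.*

PROOF. The process $\theta$ is bounded, so $Q$ is well defined and equivalent to $P$. The formula for $dN$ follows from $dM=n\Delta\,dt+m\,dB$. We divide the rest of the proof into three steps.

*Step* 1. Extend $\Delta$ beyond $\rho$ by $\Delta(t)=\int_0^{t\wedge\rho}e^{-n(t-u)}m\nu\,dB$. The Burkholder–Davis–Gundy inequality gives

$$\mathrm E^Q|\Delta(t)|^j\le C_j\,n^{-j/2}. \tag{3.6}$$

Applying Doob's inequality to the martingale $e^{nt}\Delta(t)$ on each interval $[i/n,(i+1)/n]$ and summing over $i$ yields (3.4).

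Set $I_n:=\mathrm E^Q\int_0^\rho|m^{-1}\Delta|^2dt\le C/n$. The relative entropy of $Q$ with respect to $P$ is $n^2I_n/2$. Hence $\mathrm E^Q[\zeta]\le n^2I_n/2+\log\mathrm E[e^\zeta]$ for every random variable $\zeta\ge0$. Since $1/\lambda=2k^2$, we obtain for some $q>2$,

$$\mathrm E^Q\int_0^\rho|m^\top\alpha|^2dt\le k^2n^2I_n+C,\qquad \mathrm E^Q\big[\|J\|_\rho^q\big]\le Cn. \tag{3.7}$$

Together with $|\theta|\le Cn$, this gives the crude bounds

$$\Big\|\sup_{t\le\rho}|\eta(t)|\Big\|_{L^2(Q)}\le Cn,\qquad\|V(\rho)\|_{L^2(Q)}\le Cn^2. \tag{3.8}$$

*Step* 2. We claim that for every regular $\mathcal S^d$-valued process $\Theta$,

$$n\,\mathrm E^Q\int_0^\rho\Delta^\top\Theta\Delta\,dt=\frac12\mathrm E^Q\int_0^\rho\operatorname{Tr}[m^\top\Theta m\,\nu\nu^\top]\,dt+O(n^{-1/2}). \tag{3.9}$$

To see this, apply Itô's formula to $\Delta^\top\Theta\Delta$. Apart from martingales and twice the two integrals in (3.9), the following terms appear:

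- the value at $\rho$ and the integral against $d\Theta^0$, both bounded by $C\sup_{t\le\rho}|\Delta|^2$;
- the drift terms $\Delta^\top\Theta^i\Delta\,\theta_i\,dt$, bounded by $Cn|\Delta|^3dt$;
- the covariation of $\Theta$ and $\Delta$, which contributes at most $C|\Delta|\,dt$.

By (3.6), and (3.4) with $j=4$, each of these has expectation $O(n^{-1/2})$.

*Step* 3. Write $dM=dN-d\Delta$ and integrate by parts:

$$V(\rho)+\eta(\rho)^\top\Delta(\rho)=\int_0^\rho\eta^\top dN+\int_0^\rho\Delta^\top dJ+\int_0^\rho\Delta^\top\alpha\,dt+\int_0^\rho\Delta^\top b\,dM-\int_0^\rho\operatorname{Tr}[\beta\nu]\,dt .$$

The first integral has $Q$-expectation zero by (3.8). By Hölder's inequality, (3.4) and (3.7), the expectation of the second is at most $C_jn^{1/j-1/2+1/q}$, which tends to zero if $j$ is large enough. For the third we use (3.7), and then (3.9) with $\Theta=(mm^\top)^{-1}$:

$$\mathrm E^Q\int_0^\rho\Delta^\top\alpha\,dt\le\frac{kn}2I_n+\frac1{2kn}\mathrm E^Q\int_0^\rho|m^\top\alpha|^2dt\le knI_n+\frac Cn=\frac k2\,\mathrm E^Q\int_0^\rho|\nu|^2dt+o(1).$$

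By (3.9) with $\Theta=b$, the expectation of the fourth is $-\frac12\mathrm E^Q\int_0^\rho\operatorname{Tr}[\beta\nu\nu^\top]dt+o(1)$. Since $\ell_k(\beta,\sigma)=\operatorname{Tr}[\beta\nu]+\frac12\operatorname{Tr}[\beta\nu\nu^\top]-\frac k2|\nu|^2$, we conclude that

$$\mathrm E^Q\Big[V(\rho)+\eta(\rho)^\top\Delta(\rho)+\int_0^\rho\ell_k(\beta,\sigma)\,dt\Big]\le o(1).$$

Now (3.5) follows from (3.8) and the Cauchy–Schwarz inequality. $\square$

PROOF OF THEOREM 3.1. (a) *Step* 1. Choose $0<k'<k''<k$ such that $\beta_0<k'I$ and $h_{k'}(\beta_0)<h_k(\beta_0)+\varepsilon$. Define the positive definite matrix $G:=m_0(k'I-\beta_0)^{-1}m_0^\top$, and set

$$y:=m^{-1}G\eta,\qquad z:=m^\top\eta+\beta y,\qquad\psi:=\tfrac12\operatorname{Tr}[\beta m^{-1}G(m^{-1})^\top\beta].$$

If $(m,\beta)=(m_0,\beta_0)$, then $\psi=h_{k'}(\beta_0)$, and $z=k'y$ for every value of $\eta$. Both $y$ and $z$ are linear in $\eta$, and the map $\eta\mapsto y$ is invertible. So we can choose $r$ such that, on $[0,\bar\tau]$, $m^{-1}$ is bounded and

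$$|z|\le k''|y|,\qquad0\le\psi\le h_k(\beta_0)+\varepsilon. \tag{3.10}$$

By Itô's formula, the process

$$U(t):=x+V(t)+\int_0^t\psi\,du-\tfrac12\eta(t)^\top G\eta(t)$$

satisfies $U(0)=x$ and $dU=z^\top dW-y^\top m^\top\alpha\,dt$.

*Step* 2. Put $R':=x+R+(h_k(\beta_0)+\varepsilon)T$ and $f(u):=Le^{1/u}$. Here $L\ge1$ is so large that $(1+(1+2R')/L)(k'')^2\le k^2$. Since $f''/(f')^2=(1+2u)/f$, we have

$$(k'')^2\big(f''+(f')^2\big)\le k^2(f')^2\qquad\text{on }(0,R']. \tag{3.11}$$

We define the drift by the feedback rule

$$m^\top\alpha:=k^2f'(U)\,y, \tag{3.12}$$

up to the time $\rho:=\bar\tau\wedge\inf\{t:U(t)+\frac12\eta(t)^\top G\eta(t)\ge R'\}$. Thus $\eta$ is pulled toward zero at a speed that grows as the surplus $U$ shrinks.

The pair $(\eta,U)$ solves an equation with locally Lipschitz coefficients on $\mathbb R^d\times(0,\infty)$. As long as $U>0$ and $t\le\rho$, both $\eta$ and $U$ are bounded. The solution can therefore cease to exist only by $U$ approaching zero. Until then, consider

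$$\Xi(t):=\exp\Big(f(U(t))+\lambda\int_0^t|m^\top\alpha|^2du\Big).$$

Since $\lambda k^2=1/2$, the drift of $d\Xi/\Xi$ is

$$-\tfrac12k^2f'(U)^2|y|^2+\tfrac12\big(f''(U)+f'(U)^2\big)|z|^2 ,$$

which is nonpositive by (3.10) and (3.11). So $\Xi$ is a positive local supermartingale, and

$$P\Big[\sup_tf(U(t))\ge a\,\Big|\,\mathcal F(0)\Big]\le e^{f(x)-a},\qquad a>0. \tag{3.13}$$

In particular, $U$ stays away from zero and the solution exists on $[0,\rho]$.

Now (3.1) follows from $U>0$, (3.10) and the definition of $\rho$. The first bound in (3.2) follows from the supermartingale property of $\Xi$. Finally, $|m^\top\alpha|\le Cf(U)/U^2\le Cf(U)\log^2f(U)$, so the second bound follows from (3.13).

(b) Let $\sigma'=I+\nu$ be equal to $\sigma$ on $[0,\tau]$ and to $I$ afterward. Let $\Delta$ solve the linear equation

$$d\Delta=-n\Delta\,dt+m\nu\,(dW-n\,m^{-1}\Delta\,dt),\qquad\Delta(0)=0,$$

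and set

$$\rho:=\bar\tau\wedge(\tau+n^{-1/2})\wedge\inf\{t:|\Delta(t)|\ge1\},\qquad A:=\{\rho=\tau+n^{-1/2}\}.$$

Lemma 3.2 applies with $\sigma'$. On $A$ we have $\rho\in[\tau,\bar\tau]$ and $|\Delta(\rho)|=e^{-\sqrt n}|\Delta(\tau)|\le e^{-\sqrt n}$.

Let $n^{-1/2}<r/4$. On $A^c$, either $\sup_{t\le\rho}|\Delta|\ge r/4$, or $\tau\le\rho\le\tau+n^{-1/2}$ and $|N(\rho)-N(\tau)|\ge r/4$. By (3.4) and the Burkholder–Davis–Gundy inequality, $Q[A^c]=O(n^{-j})$ for every $j$. On $A$, replacing $\sigma'$ by $\sigma$ changes the integral in (3.5) by $O(n^{-1/2})$. Hence

$$\limsup_{n\to\infty}\mathrm E^Q\Big[\mathbf 1_A\Big(V(\rho)+\int_0^\rho\ell_k(\beta,\sigma)\,dt\Big)\Big]\le0 .$$

Since $Q$ is equivalent to $P$ and $Q[A]\to1$, this proves (b). $\square$

**4. Applications to stochastic control.** From now on $(\Omega,\mathbb F,P)$ is the Wiener space with its augmented filtration, and $T>0$ is fixed.

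4.1. *Super-replication under gamma constraints.* Let $O:=(0,\infty)^d$, let $\Sigma\in\mathcal M^d$ be invertible, and set $m(s):=\operatorname{diag}[s]\Sigma$. The prices follow $dS=m(S)\,dW$. The claim is $g(S(T))$, where $g:O\to\mathbb R$ is bounded and continuous, and $v^{\mathrm{BS}}(t,s):=\mathrm E[g(S(T))\,|\,S(t)=s]$.

The constraint is a closed set $K\subset\mathcal S^d$ containing $0$. We also allow a continuous cost $c:K\to[0,\infty)$ with $c(0)=0$. We assume that for some function $\omega$ with $\omega(0+)=0$,

$$\vartheta\Gamma\in K\quad\text{and}\quad c(\vartheta\Gamma)\le\vartheta c(\Gamma)+\omega(1-\vartheta)\qquad\text{for all }\Gamma\in K,\ \vartheta\in(0,1). \tag{4.1}$$

This holds if $K$ and $c$ are convex. It also holds for arbitrary continuous $c$ if $K$ is compact and star-shaped about $0$. A pure gamma constraint corresponds to $c=0$.

Given $S(t)=s$, a *strategy* is a process

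$$Y(r)=J(r)+\int_t^r\alpha\,du+\int_t^r\gamma\,dS,\qquad r\in[t,T],$$

such that $\Gamma:=m(S)^\top\gamma\,m(S)$ takes values in $K$. We require that $J$ be tame and $\Gamma$ regular up to the exit time of $S$ from any compact subset of $O$, and that the wealth

$$X(r)=x+\int_t^rY^\top dS-\int_t^rc(\Gamma)\,du$$

be bounded from below. Then $X$ is a supermartingale. Bounded drifts and a bounded number of bounded jumps, as in [8, 9], can be absorbed in $J$. Regularity of $\Gamma$ is a version of condition (4.25) of [8].

A strategy is *$\lambda$-admissible* if

$$\mathrm E\exp\Big(\lambda\int_t^T|m(S)^\top\alpha|^2du\Big)<\infty. \tag{4.2}$$

It is *elementary* if, in addition, $Y$ and $\Gamma$ are bounded, $J$ and $\Gamma$ are piecewise constant with a bounded number of bounded jumps, and

$$\mathrm E\exp\Big(\sup_{t\le u\le T}|m(S)^\top\alpha|^q\Big)<\infty\qquad\text{for all }q\in(0,1). \tag{4.3}$$

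On $\mathcal D:=(0,T)\times O$ we define

$$v_\lambda(t,s):=\inf\{x:\ X(T)\ge g(S(T))\text{ for some $\lambda$-admissible strategy}\}.$$

Excluding $t=0$ is no restriction, because the model is time-homogeneous. Clearly $v^{\mathrm{BS}}\le v_\lambda\le\sup g$.

Write $\mathcal H\varphi:=m(s)^\top D^2\varphi\,m(s)$, and for $k\ge0$,

$$F_k(A):=\tfrac12\operatorname{Tr}[A]+\inf_{\Gamma\in K}\{c(\Gamma)+h_k(A-\Gamma)\},\qquad A\in\mathcal S^d .$$

By the properties of $h_k$, the infimum is attained, $F_k$ is lower semicontinuous and nondecreasing, and $F_k\nearrow F_0$ as $k\searrow0$. The dynamic programming equation (DPE) is

$$-v_t-F_k(\mathcal Hv)=0. \tag{4.4}$$

For $d=1$, $c=0$ and an interval $K$, this is (1.2). For $k=0$ we have

$$F_0(A)=\inf\{c(\Gamma)+\tfrac12\operatorname{Tr}[\Gamma]:\ \Gamma\in K,\ \Gamma\ge A\},$$

and (4.4) becomes the classical equation, which in the setting of [8] is equation (4.24) there.

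Since $F_k$ can be infinite, the terminal condition is understood in the usual relaxed sense.

- A *supersolution* is a bounded lower semicontinuous viscosity supersolution $w$ of (4.4) on $\mathcal D$ with $\liminf_{(t,s')\to(T,s)}w(t,s')\ge g(s)$ for all $s\in O$.
- A *subsolution* is a bounded upper semicontinuous function $u$ on $(0,T]\times O$ such that $-\varphi_t-F_k(\mathcal H\varphi)\le0$ at every local maximum point of $u-\varphi$, $\varphi$ smooth, except possibly at points $(T,s)$ where $u(T,s)\le g(s)$.

THEOREM 4.1. *Let $\lambda\in(0,\infty)$ and $k=(2\lambda)^{-1/2}$. Then $v_\lambda$ is continuous, and it is the unique function on $\mathcal D$ that is both a supersolution of (4.4) and the restriction of a subsolution. It is also the smallest supersolution. From every initial capital $x>v_\lambda(t,s)$, the claim can be super-replicated with an elementary strategy.*

For $1\le p\le\infty$ and $q>0$, let $v^{p,q}$ be the price obtained when (4.2) is replaced by

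$$\mathrm E\exp\big(\|m(S)^\top\alpha\|_{L^p[t,T]}^q\big)<\infty. \tag{4.5}$$

Let $p'$ be the exponent conjugate to $p$.

COROLLARY 4.2. *(a) As $\lambda\searrow0$, $v_\lambda$ decreases to $v^{\mathrm{BS}}$. As $\lambda\nearrow\infty$, it increases to the smallest supersolution $v_\infty$ of the classical equation, that is, of (4.4) with $k=0$.*

*(b) For every $\lambda>0$ we have $v_\lambda(t,s)>v^{\mathrm{BS}}(t,s)$, unless $\mathcal Hv^{\mathrm{BS}}$ takes values in $\{\Gamma\in K:c(\Gamma)=0\}$ on all of $(t,T)\times O$.*

*(c) If $q<\min\{2,p'\}$, then $v^{p,q}=v^{\mathrm{BS}}$. If $q>2$, then $v^{p,q}\ge v_\infty$.*

4.2. *DPE for the value function $v_\lambda$.* We first prove a comparison result.

LEMMA 4.3. *Let $k>0$. If $u$ is a subsolution and $w$ a supersolution of (4.4), then $u\le w$ on $\mathcal D$.*

PROOF. *Step* 1. We use the variables $z=(t,y)$, $y=\log s$. In these variables $\mathcal H\varphi=\Sigma^\top(D^2\varphi-\operatorname{diag}[D\varphi])\Sigma$ has constant coefficients. Extend $w$ to $t=T$ by its lower limit.

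Let $\kappa\in(0,1)$ and $\vartheta:=1-\kappa$. Replacing $\Gamma$ by $\vartheta\Gamma$ in the definition of $F_k$, and using (4.1) and the convexity of $h_k$, we get

$$F_k(\vartheta A+\kappa E)\le\vartheta F_k(A)+\omega(\kappa)+\kappa dk/2\qquad\text{whenever }E\le\tfrac k2I. \tag{4.6}$$

Let $\chi(y)$ be a positive multiple of $(1+|y|^2)^{1/2}$ with $|\mathcal H\chi|\le k/4$, and set

$$\tilde w:=\vartheta w+\kappa(\chi+1/t)+\big(\omega(\kappa)+\kappa dk/2+\kappa\big)(T-t).$$

By (4.6), $\tilde w$ satisfies, for $t<T$ and in the viscosity sense,

$$-\tilde w_t-F_k\big(\mathcal H\tilde w+\tfrac{\kappa k}4I\big)\ge\kappa. \tag{4.7}$$

Suppose that $u>w$ somewhere in $\mathcal D$. For small $\kappa$, the function $u-\tilde w$ then attains a maximum $\mu>\kappa\sup|g|$ on $(0,T]\times\mathbb R^d$. At every maximizer with $t=T$ we have $u>g$.

*Step* 2. Choose a maximizer $z_0=(t_0,y_0)$, with $t_0=T$ if possible. If $t_0<T$, put $z_j:=z_0$ and $L_j:=j$. If $t_0=T$, choose $z_j\to z_0$ with $t_j<T$ and $\tilde w(z_j)\to\tilde w(z_0)$, and put $L_j:=(T-t_j)^{-3}$. For large $j$, the function

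$$u(z)-\tilde w(z')-L_j|z-z'-z_0+z_j|^2$$

attains its maximum at some $(\bar z_j,\bar z_j')$.

Its value at $(z_0,z_j)$ tends to $\mu$. Hence the penalty terms at $(\bar z_j,\bar z_j')$ are bounded. Along a subsequence, $\bar z_j$ and $\bar z_j'$ converge to a maximizer $\hat z$ of $u-\tilde w$, and $u(\bar z_j)\to u(\hat z)$.

For large $j$ we have $\bar t_j'<T$. If $t_0<T$, this holds because $\hat t<T$. If $t_0=T$, it holds because

$$\bar t_j-\bar t_j'\ge(T-t_j)-C(T-t_j)^{3/2}>0 .$$

Also, either $\bar t_j<T$ or $u>g$ at $\bar z_j$. Fix such a $j$.

By the theorem on sums ([12], Theorem 3.2, which is valid on locally compact sets), the closed second order superjet of $u$ at $\bar z_j$ and the closed subjet of $\tilde w$ at $\bar z_j'$ contain elements with the same first order part and matrices $\mathbf X\le\mathbf Y$. Approximate them by derivatives of smooth test functions $\varphi$ for $u$ and $\varphi'$ for $\tilde w$ at nearby points, where the values of $u$ and $\tilde w$ are also close. We can arrange that $|\varphi_t-\varphi'_t|<\kappa$ and $\mathcal H\varphi\le\mathcal H\varphi'+\frac{\kappa k}4I$, and that the subsolution inequality applies. Then (4.7) gives

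$$-\varphi_t\le F_k(\mathcal H\varphi)\le F_k\big(\mathcal H\varphi'+\tfrac{\kappa k}4I\big)\le-\varphi_t'-\kappa,$$

a contradiction. $\square$

PROOF OF THEOREM 4.1. Write $v=v_\lambda$, and let $v_*$ be its lower semicontinuous envelope. Balls are taken with respect to the distance $|t-t'|+|s-s'|$.

*Step* 1: *Dynamic programming.* Suppose a $\lambda$-admissible strategy super-replicates the claim from $(t,s)$, and fix $r\in(t,T)$. Freeze the Brownian path up to time $r$ (see [11] for this standard conditioning argument). For almost every such path, the remaining strategy super-replicates from $(r,S(r))$ with capital $X(r)$. It is again $\lambda$-admissible, since the conditional expectations of countably many integrable random variables are almost surely finite. Thus $X(r)\ge v(r,S(r))$ almost surely. By the continuity of $X$ and $S$,

$$X(r)\ge v_*(r,S(r))\qquad\text{for all }r\in(t,T). \tag{4.8}$$

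*Step* 2: *$v_*$ is a supersolution.* The terminal condition follows from $v\ge v^{\mathrm{BS}}$. Let $v_*-\varphi$ have a strict local minimum, equal to $0$, at $(t_0,s_0)\in\mathcal D$. Suppose that

$$\varphi_t+F_k(\mathcal H\varphi)>0 \tag{4.9}$$

at this point. Denote by $\mathcal B_r$ the closed ball of radius $r$ around it. We can choose $r\in(0,1]$ and $\delta>0$ such that (4.9) holds on $\mathcal B_{3r}\subset\mathcal D$, and $v_*\ge\varphi+2\delta$ on $\mathcal B_{3r}\setminus\operatorname{int}\mathcal B_r$.

Choose $(t,s)\in\mathcal B_r$, a capital $x<\varphi(t,s)+\delta$ and a $\lambda$-admissible strategy that super-replicates from these data. Let $\tau$ be the first time at which $(\cdot,S)$ reaches $\partial\mathcal B_{2r}$. Define $\bar\tau$ as in Theorem 3.1(b), with time origin $t$ and $M=S-s$. By (4.8),

$$X-\varphi(\cdot,S)\ge2\delta\qquad\text{on }[\tau,\bar\tau]. \tag{4.10}$$

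Up to time $\bar\tau$, the process $\Gamma$ stays in a compact set $K'\subset K$. By (4.9) and (2.3), for each point of $\mathcal B_{3r}\times K'$ there is a matrix $\sigma$ with

$$\varphi_t+\tfrac12\operatorname{Tr}[\mathcal H\varphi]+c(\Gamma)+\ell_k(\mathcal H\varphi-\Gamma,\sigma)>0. \tag{4.11}$$

This is an open condition. So finitely many matrices suffice, and there is a bounded process $\sigma$ that satisfies (4.11) on $[t,\bar\tau]$.

The process $\eta:=Y-D\varphi(\cdot,S)$ has the form (2.1), with the same $\alpha$ and with $\beta=\mathcal H\varphi-\Gamma$. The bounded drift of $D\varphi(\cdot,S)$ is absorbed in $J$. By Itô's formula and (4.11),

$$X-\varphi(\cdot,S)=x-\varphi(t,s)+V-\int_t^\cdot\big(\varphi_t+\tfrac12\operatorname{Tr}[\mathcal H\varphi]+c(\Gamma)\big)du\le\delta+V+\int_t^\cdot\ell_k(\beta,\sigma)\,du .$$

Together with (4.10), this contradicts Theorem 3.1(b).

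*Step* 3: *A locally uniform value function.* Let $\mathcal N\subset(0,T]\times O$ be relatively open and $x\in\mathbb R$. We call $(\mathcal N,x)$ *hedgeable* if the following holds. For every stopping time $\tau\le T$ and every $\mathcal F(\tau)$-measurable starting price $\zeta$, there is an elementary strategy on $[\tau,T]$ that super-replicates from capital $x$ on the event $\{(\tau,\zeta)\in\mathcal N\}$. All bounds in the definition of an elementary strategy must be independent of $(\tau,\zeta)$, the expectations in (4.2) and (4.3) being conditioned on $\mathcal F(\tau)$. Define

$$u(t,s):=\inf\{x:\ (\mathcal N,x)\text{ is hedgeable for some }\mathcal N\ni(t,s)\}.$$

Then $u$ is upper semicontinuous, $\inf g\le u\le\sup g$, and $u\ge v$ on $\mathcal D$.

*Step* 4: *$u$ is a subsolution.* Suppose not. Then $u-\varphi$ has a local maximum, equal to $0$, at a point $(t_0,s_0)$ where $t_0<T$ or $u(T,s_0)>g(s_0)$, and for some $\Gamma_0\in K$ and $\varepsilon>0$,

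$$-\varphi_t-\tfrac12\operatorname{Tr}[\mathcal H\varphi]-c(\Gamma_0)>h_k(\beta_0)+\varepsilon,\qquad\beta_0:=\mathcal H\varphi(t_0,s_0)-\Gamma_0, \tag{4.12}$$

holds at that point. In particular $\beta_0<kI$. By Taylor's formula and the continuity of $h_k$, we may assume that the maximum is strict and that $\varphi$ is the sum of a quadratic polynomial in $t$ and one in $s$.

Let $r$ be given by Theorem 3.1(a) for $m_0=m(s_0)$, $\beta_0$ and $\varepsilon$. Let $\mathcal B$ be a small closed ball around $(t_0,s_0)$, intersected with $\{t\le T\}$, and let $\partial\mathcal B$ be its relative boundary. We can choose $\mathcal B$ and $\delta>0$ such that:

- (4.12) and $|m(s)-m_0|+|\mathcal H\varphi-\Gamma_0-\beta_0|\le r$ hold on $\mathcal B$;
- $u\le\varphi-4\delta$ on $\partial\mathcal B$;
- $g\le\varphi-2\delta$ on the possibly empty set $\mathcal B\cap\{t=T\}$.

By compactness, there are finitely many hedgeable pairs $(\mathcal N_i,x_i)$ such that the $\mathcal N_i$ cover $\partial\mathcal B$ and $x_i\le\varphi-2\delta$ on $\mathcal N_i$. Put

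$$x_0:=u(t_0,s_0)-\delta/2,\qquad\mathcal N:=\operatorname{int}\mathcal B\cap\{\varphi<x_0+\delta\}.$$

We show that $(\mathcal N,x_0)$ is hedgeable, which contradicts the definition of $u(t_0,s_0)$.

Start with capital $x_0$ on the event $\{(\tau,\zeta)\in\mathcal N\}$, and do not trade off this event. Let $\bar\tau$ be the first time at which $(\cdot,S)$ reaches $\partial\mathcal B$ or $\{t=T\}$. Hold $Y=D\varphi(S)+\eta$, where $\eta$ is given by (2.1) with time origin $\tau$, $J=0$ and

$$b=(m(S)^{-1})^\top\Gamma_0\,m(S)^{-1}-D^2\varphi .$$

Take $\alpha$ and $\rho$ from Theorem 3.1(a) with $x=\delta$ and $R=\sup g-\min_{\mathcal B}\varphi+\delta$. Since $D\varphi$ is affine, this strategy has drift $\alpha$ and $\Gamma=\Gamma_0$. By Itô's formula, (4.12) and (3.1),

$$X(t)-\varphi(t,S(t))\ge-\delta+V(t)+(h_k(\beta_0)+\varepsilon)(t-\tau)\ge-2\delta,\qquad t\in[\tau,\rho].$$

There are three cases at time $\rho$.

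- If $\rho<\bar\tau$, then $X(\rho)\ge\sup g$, and we liquidate the position.
- If $\rho=T$, then $X(T)\ge g(S(T))$.
- Otherwise $(\rho,S(\rho))$ lies in some $\mathcal N_i$ and $X(\rho)\ge x_i$. We switch to the strategy of $(\mathcal N_i,x_i)$, for the first such $i$.

The switch adds one bounded jump to $J$ and to $\Gamma$. By (3.2) and the tower property, the resulting strategy is elementary, with bounds independent of $(\tau,\zeta)$.

*Step* 5: *Conclusion.* By Lemma 4.3, $v\le u\le v_*\le v$ on $\mathcal D$. So $v=u=v_*$, and all assertions follow from Steps 2–4 and Lemma 4.3. $\square$

PROOF OF COROLLARY 4.2. (a) The class of admissible strategies shrinks as $\lambda$ grows, so $v_\lambda$ is nondecreasing in $\lambda$.

Choose uniformly bounded smooth functions $g_j\ge g$, each constant outside a compact subset of $O$, that converge pointwise to $g$. Their Black–Scholes prices $w_j$ satisfy $|\mathcal Hw_j|\le C_j$. Since $h_k(A)\le|A|^2/k$ for $|A|\le k/2$, the function $w_j+C_j^2(T-t)/k$ is a supersolution when $k\ge2C_j$. Hence $\lim_{\lambda\searrow0}v_\lambda\le w_j$, and $w_j\to v^{\mathrm{BS}}$.

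Next, the increasing limit of $v_\lambda$ as $\lambda\nearrow\infty$ is lower semicontinuous. By the stability of viscosity supersolutions, it is a supersolution for every $F_k$, $k>0$, and hence for $F_0=\sup_kF_k$. Conversely, every supersolution for $F_0$ is one for each $F_k$, and so dominates each $v_\lambda$.

(b) By (4.8) and the supermartingale property of $X$, we have $v_\lambda(t,s)\ge\mathrm E[v_\lambda(r,S(r))]$ for $r\in(t,T)$. The function $v_\lambda-v^{\mathrm{BS}}$ is continuous and nonnegative, and the law of $S(r)$ has full support. So if this function vanishes at $(t,s)$, it vanishes on $(t,T)\times O$. There the smooth function $v^{\mathrm{BS}}$ is then a supersolution, which means that

$$\min_{\Gamma\in K}\{c(\Gamma)+h_k(\mathcal Hv^{\mathrm{BS}}-\Gamma)\}=0 .$$

Since $h_k$ vanishes only at $0$, the claim follows.

(c) Let $q<\min\{2,p'\}$. Consider an elementary strategy for any $\lambda>0$, and put $a:=m(S)^\top\alpha$. For $q_0\in(0,1)$, the random variable $\Lambda:=1+\|a\|_{L^2}^2+\|a\|_{L^\infty}^{q_0}$ has a finite exponential moment of some positive order. If $p\le2$, then $\|a\|_{L^p}\le C\Lambda^{1/2}$. If $p>2$, then

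$$\|a\|_{L^p}\le\|a\|_{L^2}^{2/p}\|a\|_{L^\infty}^{1-2/p}\le\Lambda^{1/p+(1-2/p)/q_0},$$

and the exponent tends to $1/p'$ as $q_0\nearrow1$. In both cases (4.5) holds. Hence $v^{\mathrm{BS}}\le v^{p,q}\le\inf_\lambda v_\lambda=v^{\mathrm{BS}}$.

If $q>2$, then (4.5) makes $\int\alpha\,du$ tame up to the exit time from any compact set. It can be absorbed in $J$, after which the strategy is $\lambda$-admissible for every $\lambda$. So $v^{p,q}\ge v_\infty$. $\square$

4.3. *Duality for path-dependent claims.* When no gamma is allowed, we can dispense with the Markov structure. Let the price process be $W$ itself, and let $\xi$ be a bounded, uniformly continuous function on $C([0,T];\mathbb R^d)$. Let $\pi_\lambda(\xi)$ be the infimum of all $x$ such that

$$x+\int_0^TY^\top dW\ge\xi(W)\qquad\text{for some }Y=J+\int_0^\cdot\alpha\,dt,$$

where $\|J\|_T$ is bounded and $\mathrm E\exp(\lambda\int_0^T|\alpha|^2dt)<\infty$.

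THEOREM 4.4. *With $k=(2\lambda)^{-1/2}$,*

$$\pi_\lambda(\xi)=\Psi_k(\xi):=\sup\,\mathrm E\Big[\xi\Big(\int_0^\cdot\sigma\,dB\Big)-\frac k2\int_0^T|\sigma-I|^2dt\Big].$$

*The supremum is over all filtered probability spaces carrying a $d$-dimensional Brownian motion $B$ and a square-integrable $\mathcal M^d$-valued process $\sigma$.*

If $\xi$ is $L$-Lipschitz, Doob's inequality then gives $0\le\pi_\lambda(\xi)-\mathrm E[\xi(W)]\le2L^2\sqrt{2\lambda}$. Theorem 4.4 thus gives the exact cost of imposing (2.2) on approximations by finite variation strategies, such as those of [1].

PROOF. *Step* 1: *Lower bound.* Let $(x,Y)$ super-replicate, and let $B$ and $\sigma$ be given on a space with probability $Q$. By approximation in $L^2$, we may assume that $\sigma$ is bounded and equals $I$ on $[T-\delta,T]$ for some $\delta>0$.

Define $\Delta$ by (3.3) with $m=I$, and set

$$\rho:=T\wedge\inf\{t:|\Delta(t)|\ge1\},\qquad W^n:=B+\int_0^{\cdot\wedge\rho}n\Delta\,dt .$$

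Under a measure equivalent to $Q$, $W^n$ is a Brownian motion. We evaluate the strategy along $W^n$. Lemma 3.2 applies with $b=0$ and $\eta=Y$, and with bounds independent of $n$.

On $A:=\{\rho=T\}$ we have $|\Delta(T)|\le e^{-n\delta}$, $W^n=\int_0^\cdot\sigma\,dB-\Delta$ and $x+V(T)\ge\xi(W^n)$. By (3.4), $Q[A^c]=O(n^{-j})$ for all $j$, and $\sup_{t\le\rho}|\Delta|\to0$ in probability. Letting $n\to\infty$ in (3.5) yields

$$x\ge\mathrm E^Q\Big[\xi\Big(\int_0^\cdot\sigma\,dB\Big)-\frac k2\int_0^T|\sigma-I|^2dt\Big].$$

*Step* 2: *Separation.* For $C\ge1$, let $\mathcal X_C$ be the set of all gains $\int_0^TY^\top dW$ with $\|J\|_T\le C$ and $\mathrm E\exp(\lambda\int_0^T|\alpha|^2dt)\le C$. This set is convex and bounded in $L^2(P)$.

It is also closed. Indeed, if the gains converge, then so do the integrands in $L^2(dt\otimes P)$. After passing to convex combinations and a subsequence, the drifts converge in $L^2$ and almost everywhere, and the processes $J$ converge almost everywhere. The two bounds are preserved, by Fatou's lemma and Helly's theorem.

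Hence $\mathcal X_C$ is weakly compact, and $\mathcal X_C-L^2_+$ is closed and convex. Let $x<\pi_\lambda(\xi)$. By the Hahn–Banach theorem, there is a probability $Q$ with density $Z\in L^2_+$ such that

$$x<\mathrm E^Q[\xi(W)]-\sup_{X\in\mathcal X_C}\mathrm E^Q[X]. \tag{4.13}$$

Since $\mathcal X_C$ is bounded, we may assume that $Z$ and $1/Z$ are bounded.

Write the density process $Z(t)$ as the stochastic exponential of $\int\theta^\top dW$, and set $B:=W-\int\theta\,dt$. By martingale representation under $Q$,

$$N(t):=\mathrm E^Q[W(T)|\mathcal F(t)]=N(0)+\int_0^t\sigma\,dB .$$

The process $\Delta:=N-W$ satisfies $\Delta(T)=0$ and $d\Delta=-\theta\,dt+(\sigma-I)\,dB$. Integration by parts, with $J(0-):=0$, gives

$$\mathrm E^Q\int_0^TY^\top dW=\mathrm E^Q\Big[\int_{[0,T]}\Delta^\top dJ+\int_0^T\Delta^\top\alpha\,dt\Big]. \tag{4.14}$$

*Step* 3: *A response to $Q$.* Fix $k'\in(0,k)$ and $\delta,L>0$. Put $\kappa:=1-(k'/k)^2$ and $\operatorname{osc}\xi:=\sup\xi-\inf\xi$. We apply Step 2 with $C:=\max\{e^L,\delta^{-1}\operatorname{osc}\xi\}$.

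Let $\tau$ be the first time, capped at $T$, at which $|\Delta|\ge\delta$ or the process

$$\lambda(k')^2\int_0^t|\theta|^2du-\log Z(t)=-\int_0^t\theta^\top dB-\frac\kappa2\int_0^t|\theta|^2du$$

reaches $L$. By the exponential martingale inequality, the latter happens with $Q$-probability at most $e^{-\kappa L}$. Define

$$\alpha:=k'\theta\,\mathbf 1_{[0,\tau]},\qquad J:=C\,\frac{\Delta(\tau)}{|\Delta(\tau)|}\,\mathbf 1_{\{|\Delta(\tau)|\ge\delta\}}\,\mathbf 1_{[\tau,T]} .$$

Since $\exp(\lambda\int_0^T|\alpha|^2dt)\le e^LZ(\tau)$, the gain of this strategy belongs to $\mathcal X_C$. By (4.14) and Itô's formula for $|\Delta|^2$, its $Q$-expectation is at least

$$\operatorname{osc}\xi\cdot Q[|\Delta(\tau)|\ge\delta]+\frac{k'}2\,\mathrm E^Q\int_0^\tau|\sigma-I|^2dt-\frac{k\delta^2}2 .$$

Let $\hat\sigma$ be equal to $\sigma$ on $[0,\tau]$ and to $I$ afterward. On $\{\tau=T\}$, the paths of $W$ and $\int_0^\cdot\hat\sigma\,dB$ are within $2\delta$ of each other. Moreover, $Q[\tau<T]\le Q[|\Delta(\tau)|\ge\delta]+e^{-\kappa L}$. If $\omega_\xi$ is the modulus of continuity of $\xi$, then (4.13) gives

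$$x\le\Psi_{k'}(\xi)+\omega_\xi(2\delta)+e^{-\kappa L}\operatorname{osc}\xi+k\delta^2/2 .$$

Letting $L\to\infty$ and $\delta\to0$, we obtain $\pi_\lambda(\xi)\le\Psi_{k'}(\xi)$.

Finally, in $\Psi_{k'}$ it suffices to consider controls whose expected penalty is at most $\operatorname{osc}\xi$. Hence $\Psi_{k'}(\xi)\le\Psi_k(\xi)+(k/k'-1)\operatorname{osc}\xi$, and we let $k'\nearrow k$. $\square$

4.4. *Discussion of the hypotheses and of earlier work.* The limiting equations in Corollary 4.2(a) are known. The case $k=0$ goes back to [8, 9, 18] and, with costs on the gamma, to [7, 19]. The absence of a premium for unrestricted strategies follows from [1] or from Levental and Skorohod [16], as observed in [8]. The new results are the critical class (4.2), the prices it produces, and the thresholds in Corollary 4.2(c).

For $d=1$ and $K=\{0\}$ we have $F_k(A)=\frac12A/(1-A/k)$. The same nonlinearity, and a quadratic volatility penalty as in Theorem 4.4, govern the hedging of covered options under permanent price impact [3, 4, 5]. In those papers trading moves the price and the drift $\alpha$ does not enter the equation. Here prices are exogenous, and the nonlinearity comes only from the integrability of $\alpha$.

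Several of our tools adapt known ideas. Keeping the price close to a martingale with a different volatility is due to Kusuoka [15]; see also [14]. The closest technical precedent is Dolinsky and Moshe [13]. They combine a related change of measure, an entropy bound and a mean-reverting hedge to find a scaling limit of exponential indifference prices with small quadratic costs. Their hedges are not almost sure ones, which here require the surplus-dependent speed (3.12). Steps 3 and 4 in the proof of Theorem 4.1 are a variant of the stochastic Perron method [2]. The shifted penalization in Lemma 4.3 is Soner's device for state constraints [17].

We have kept two features of the framework of [8, 9]: the process $\Gamma$ is regular, and finitely many jumps are allowed. Jumps are free of charge, so our results do not apply literally to the supply curve model of [6, 7].

Two questions about the threshold remain open here. First, Corollary 4.2(c) does not cover $\min\{2,p'\}\le q\le2$. In this range we have identified the price only for $p=q=2$. Second, [8] describes a similar contrast between a bounded and a merely finite number $n$ of jumps. For jumps of bounded size, Theorem 4.1 and Corollary 4.2(a) show that the full premium persists if $\mathrm E\exp(n^q)<\infty$ for some $q>2$. We do not determine the critical exponent for that problem.

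## REFERENCES

[1] BANK, P. and BAUM, D. (2004). Hedging and portfolio optimization in financial markets with a large trader. *Math. Finance* **14** 1–18.

[2] BAYRAKTAR, E. and SÎRBU, M. (2013). Stochastic Perron's method for Hamilton–Jacobi–Bellman equations. *SIAM J. Control Optim.* **51** 4274–4294.

[3] BOUCHARD, B., LOEPER, G., SONER, H. M. and ZHOU, C. (2019). Second order stochastic target problems with generalized market impact. *SIAM J. Control Optim.* **57** 4125–4149.

[4] BOUCHARD, B., LOEPER, G. and ZOU, Y. (2017). Hedging of covered options with linear market impact and gamma constraint. *SIAM J. Control Optim.* **55** 3319–3348.

[5] BOUCHARD, B. and TAN, X. (2022). Understanding the dual formulation for the hedging of path-dependent options with price impact. *Ann. Appl. Probab.* **32** 1705–1733.

[6] ÇETIN, U., JARROW, R. and PROTTER, P. (2004). Liquidity risk and arbitrage pricing theory. *Finance Stoch.* **8** 311–341.

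[7] ÇETIN, U., SONER, H. M. and TOUZI, N. (2010). Option hedging for small investors under liquidity costs. *Finance Stoch.* **14** 317–341.

[8] CHERIDITO, P., SONER, H. M. and TOUZI, N. (2005). Small time path behavior of double stochastic integrals and applications to stochastic control. *Ann. Appl. Probab.* **15** 2472–2495.

[9] CHERIDITO, P., SONER, H. M. and TOUZI, N. (2005). The multi-dimensional super-replication problem under gamma constraints. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **22** 633–666.

[10] CHERIDITO, P., SONER, H. M., TOUZI, N. and VICTOIR, N. (2007). Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs. *Comm. Pure Appl. Math.* **60** 1081–1110.

[11] CLAISSE, J., TALAY, D. and TAN, X. (2016). A pseudo-Markov property for controlled diffusion processes. *SIAM J. Control Optim.* **54** 1017–1029.

[12] CRANDALL, M. G., ISHII, H. and LIONS, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* **27** 1–67.

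[13] DOLINSKY, Y. and MOSHE, S. (2021). Utility indifference pricing with high risk aversion and small linear price impact. arXiv:2111.00451.

[14] DOLINSKY, Y. and SONER, H. M. (2013). Duality and convergence for binomial markets with friction. *Finance Stoch.* **17** 447–475.

[15] KUSUOKA, S. (1995). Limit theorem on option replication cost with transaction costs. *Ann. Appl. Probab.* **5** 198–221.

[16] LEVENTAL, S. and SKOROHOD, A. V. (1997). On the possibility of hedging options in the presence of transaction costs. *Ann. Appl. Probab.* **7** 410–443.

[17] SONER, H. M. (1986). Optimal control with state-space constraint I. *SIAM J. Control Optim.* **24** 552–561.

[18] SONER, H. M. and TOUZI, N. (2000). Superreplication under gamma constraints. *SIAM J. Control Optim.* **39** 73–96.

[19] SONER, H. M. and TOUZI, N. (2009). The dynamic programming equation for second order stochastic target problems. *SIAM J. Control Optim.* **48** 2344–2365.

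[20] SONER, H. M., TOUZI, N. and ZHANG, J. (2013). Dual formulation of second order target problems. *Ann. Appl. Probab.* **23** 308–347.
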